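# Variational Inequalities without a Common Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expected variational inequalities (EVIs) relax variational inequalities (VIs) as correlated equilibrium relaxes Nash equilibrium. Against linear deviations they can be solved in time $\mathrm{poly}(d,\log(1/\epsilon))$ for every operator. We ask what remains of this guarantee when each coordinate may deviate nonlinearly. We first show that polynomial time is lost: on the unit cube, one-coordinate nonexpansive deviations force $d^{\Omega(\log d)}$ evaluations at $\log(1/\epsilon)=\tilde O(d)$.

Our main result is that quasi-polynomial time suffices once the common prior is dropped, as it is in rationalizability. The resulting *rationalizable VI* can be solved deterministically in time $(d\log(1/\epsilon))^{O(\log d)}$ for every operator, and the order of the exponent is optimal. The underlying theorem is that for any self-map of the grid $\{0,\dots,2^n-1\}^d$, a nonempty set contained in the bounding box of its own image can be found in time $(dn)^{O(\log d)}$. No monotonicity, contraction or continuity is assumed. Consequences include high-precision rationalizable strategies in all concave games with scalar actions, and fixed points of maps that contract in an unknown system of scales.

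## 1 Introduction

Nash equilibria, market equilibria and fixed points are all solutions of *variational inequalities*. Given a convex compact set $\mathcal X\subseteq\mathbb R^d$ and an operator $F:\mathcal X\to\mathbb R^d$, one seeks $x\in\mathcal X$ with $\langle F(x),x'-x\rangle\ge0$ for all $x'\in\mathcal X$. The problem is PPAD-hard even for linear $F$. Zhang et al. [1] proposed keeping the operator arbitrary and weakening the solution concept.

**Definition 1.1** ([1]). Let $\Phi$ be a set of maps $\mathcal X\to\mathcal X$, called *deviations*. A distribution $\mu$ is an $\epsilon$-approximate *$\Phi$-EVI solution* if
$$\mathbb E_{x\sim\mu}\langle F(x),\phi(x)-x\rangle\ge-\epsilon\qquad\text{for all }\phi\in\Phi .$$

They gave a $\mathrm{poly}(d,\log(1/\epsilon))$-time algorithm for linear deviations, and showed that a single quadratic deviation makes the problem PPAD-hard. They left open the deviations that act separately on the factors of a product, which are those of correlated equilibrium [1, Remark 3.8]. For factors of high dimension, Anagnostides et al. [2] have since proved PPAD-hardness under every prescribed polynomial bound on the support.

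That result leaves out the case in which each factor is an interval, as when players choose prices, quantities or bids. Discretizing the intervals gives time $\mathrm{poly}(d,1/\epsilon)$, but gives up the logarithmic dependence on $1/\epsilon$. This leads to our question:

> *Is there a relaxation of the VI problem that withstands nonlinear deviations and can be solved to exponentially small error, for every operator, in close to polynomial time?*

### 1.1 Our contribution: the rationalizable VI problem

Throughout, $\mathcal X=[0,1]^d$ with $d\ge2$. Let $\Phi_{\rm UNI}$ consist of the maps that replace one coordinate $x_i$ by $\varphi(x_i)$, where $\varphi:[0,1]\to[0,1]$ is 1-Lipschitz.

An EVI solution is a single distribution that answers every deviation. We let each deviation have its own answer.

**Definition 1.2.** A nonempty finite set $S\subseteq\mathcal X$ is an $\epsilon$-approximate solution of the *rationalizable VI (RVI)* if the following holds. For every $\phi\in\Phi_{\rm UNI}$ that moves some point of $S$ by more than $\epsilon$, there is $x\in S$ with
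$$\phi(x)\ne x\quad\text{and}\quad\langle F(x),\phi(x)-x\rangle\ge0 .$$

Thus no such deviation is strictly profitable at all the points of $S$ that it moves. The support of an exact, finitely supported $\Phi_{\rm UNI}$-EVI solution is an RVI solution. In particular, so is $\{x\}$ for any VI solution $x$.

**Theorem 1.3.** *There is a deterministic algorithm that, for every $F:[0,1]^d\to\mathbb R^d$ and $\epsilon\in(0,1/2]$, computes an $\epsilon$-approximate RVI solution with at most $2d$ points in time $(d\log(1/\epsilon))^{O(\log d)}$. It reads only the signs of $F$.*

**Algorithms and complexity.** Theorem 1.3 comes from a statement about arbitrary maps. Write $\operatorname{box}(S)$ for the smallest axis-parallel box containing $S$. Call a nonempty set $S$ *box-fixed* for $f$ if $S\subseteq\operatorname{box}(f(S))$.

**Theorem 1.4.** *Given oracle access to any self-map $f$ of $\{0,\dots,2^n-1\}^d$, a box-fixed set with at most $2d$ points can be found deterministically in time $(dn)^{O(\log d)}$.*

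The elementary method of following an orbit of $f$ takes $O(d2^n)$ evaluations. With the convex hull in place of the box one obtains the *fixed sets* of [2], which are PPAD-hard to find under polynomial support bounds. Polynomial time is impossible for RVIs (Proposition 3.3), and also for $\Phi_{\rm UNI}$-EVIs (Theorem 3.2).

**Connection to other solution concepts.** Without a common prior, correlated equilibrium [3] gives way to rationalizability [4, 5, 6]. RVIs capture that notion in concave games with scalar actions (Section 5). They also coincide with VIs whenever iterated elimination isolates a point, even if the elimination takes exponentially many rounds (Section 6).

| Result | Description | Reference |
|---|---|---|
| Algorithm for RVIs | $(d\log\frac1\epsilon)^{O(\log d)}$ time, any operator | Theorems 1.3, 1.4 |
| Barrier for RVIs | $(\log\frac1\epsilon)^{\Omega(\log d)}$ evaluations for fixed $d$ | Proposition 3.3 |
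| Barrier for EVIs | No $\mathrm{poly}(d,\log\frac1\epsilon)$ algorithm for $\Phi_{\rm UNI}$ | Theorem 3.2 |
| Games | Rationalizable strategies with scalar actions | Proposition 5.1 |
| RVIs versus VIs | Box condition, unknown scales, monotone maps | Section 6 |

*Table 1: Main results. Proofs are in Appendix A.*

### 1.2 Further related work

Our recursion builds on OpenAI's quasi-polynomial algorithms for mean-payoff games [7, 8], which have a precursor in Parys's algorithm for parity games [9]. We take three ideas from [7, 8]:

- two weights per coordinate, whose product grows along the recursion;
- passes that inflate only one of the two weights;
- reweighting according to a sign labeling.

Their analysis needs a monotone map that commutes with translations, up to a discount. An arbitrary map has neither property, nor any natural scale. The new ingredients here are labels read from the trajectory of a pivot, the merging procedure, and the choice of windows.

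Other high-precision algorithms assume structure. Soleymani and Farina [10] treat $\ell_\infty$-contractions in quasi-polynomial time, and Fearnley [11] explains how work of OpenAI gives polynomial time. Daskalakis, Farina and Zhang [12] treat $\ell_p$-contractions for even $p$.

For monotone maps, finding a fixed point is the Tarski problem [13]. Its query complexity has recently been bounded from above [14] and from below [15, 16], and it has no polynomial-time algorithm under cryptographic assumptions [17]. Theorem 1.4 covers this special case, for which we claim no priority. Our contribution is that no hypothesis on $f$ is needed. The map $B\mapsto\operatorname{box}(f(B))$ is monotone on boxes, but a Tarski algorithm cannot be run on it directly, because one evaluation can take exponentially many queries.

The instance in Theorem 3.2 hides monotone curves, in the spirit of [13]. As in [15, 16], each constant-factor increase in the dimension gains a factor that is roughly logarithmic in the precision.

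## 2 Preliminaries

Let $N=2^n-1$ and $G=\{0,\dots,N\}^d$. Vectors are compared coordinatewise, and $\vee,\wedge$ denote coordinatewise maximum and minimum. A *box* is a set $[l,u]=\{z:l\le z\le u\}$, or the empty set. Clipping each coordinate to a nonempty box $W$ is denoted $\Pi_W$. Running times count bit operations and oracle calls.

Each coordinate $i$ has a *lower side* $i^-$ and an *upper side* $i^+$. A nonempty box $B$ *cuts* side $i^-$ of $[l,u]$ if $z_i>l_i$ for all $z\in B$. It cuts side $i^+$ if $z_i<u_i$ for all $z\in B$.

### 2.1 Iterated elimination

For $Q\subseteq G$, a *$Q$-nest* is a sequence of boxes $G=B_0\supseteq B_1\supseteq\cdots$ with $f(Q\cap B_t)\subseteq B_{t+1}$ for all $t$.

**Lemma 2.1.** *Suppose $z\in Q$ lies in every nonempty box of every $Q$-nest. Given $f$ on $Q$, a box-fixed set with at most $2d$ points can be computed in time $\mathrm{poly}(|Q|,d,n)$.*

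RVI solutions are determined by their extreme points. Let $S\subseteq[0,1]^d$ be finite with bounding box $[\alpha,\omega]$. Call $S$ *$\delta$-outward* if, for every $i$:

- $\omega_i\le\delta$, or some $x\in S$ has $x_i\ge\omega_i-\delta$ and $F_i(x)\le0$; and
- $\alpha_i\ge1-\delta$, or some $x\in S$ has $x_i\le\alpha_i+\delta$ and $F_i(x)\ge0$.

**Lemma 2.2.** *Let $\epsilon>0$. Every $(\epsilon/2)$-outward set is an $\epsilon$-approximate RVI solution, and every $\epsilon$-approximate RVI solution is $2\epsilon$-outward.*

## 3 Existence and Complexity Barriers

Our two problems are equivalent.

**Proposition 3.1.** *The $\epsilon$-approximate RVI problem reduces to finding a box-fixed set on any grid with $N\ge2/\epsilon$. Conversely, finding a box-fixed set reduces to the RVI problem with $\epsilon=1/(5N)$. Both reductions simulate each evaluation by one evaluation.*

Every periodic orbit is box-fixed, so approximate RVI solutions exist for every $F$.

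**Complexity.** We first show that the algorithm of [1] for linear deviations has no counterpart for $\Phi_{\rm UNI}$.

**Theorem 3.2.** *Let $k\ge1$ and $q\ge2$ be integers, and let $d=2^k$. There is $\epsilon$ with $\log(1/\epsilon)=O(k(q+k)\log q)$ for which the following holds. Suppose a randomized algorithm outputs an $\epsilon$-approximate $\Phi_{\rm UNI}$-EVI solution with probability at least $1/2$ for every measurable $F$ with $\|F\|\le2$. Then, in the worst case, its number of evaluations plus the support size of its output is at least $(q/10)^k$.*

Taking $q=d$ gives the bound $d^{\Omega(\log d)}$ at $\log(1/\epsilon)=O(d\log^2d)$.

The barrier for RVIs is inherited from the Tarski problem. Zólomy [16, Theorem 1] proved that, for every fixed $d\ge2$, deterministically finding a fixed point of a monotone self-map of $[m]^d$ takes $\Omega_d((\log m)^{2+\lfloor\log_3(d/2)\rfloor})$ queries.

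**Proposition 3.3.** *For every fixed $d\ge2$, a deterministic algorithm for the $\epsilon$-approximate RVI problem needs $\Omega_d\big((\log(1/\epsilon))^{1+\lfloor\log_3(d/2)\rfloor}\big)$ evaluations.*

The exponent in Theorem 1.3 is therefore optimal up to an absolute constant factor.

## 4 Efficient Computation for Arbitrary Operators

By Lemma 2.1, we need a point that lies deep in every nest. The algorithm never sees the nests, so its guarantees must hold for all of them at once. *Every guarantee in this section holds for every set $Q$ containing the points at which the call, including its subcalls, evaluates $f$.*

### 4.1 Weights

A *weighting* $w$ assigns positive weights to the $2d$ sides so that $w(i^-)w(i^+)$ is the same for all $i$. This product is its *level*. A recursive call is responsible only for sets of sides whose total weight is at most 1.

If the level exceeds 1, every coordinate has a side of weight above 1, and the call is trivial. It returns the *corner* of its box $[l,u]$, whose $i$th coordinate is $l_i$ if $w(i^-)>1$ and $u_i$ otherwise.

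Put $\lambda=32/31$. Every subcall multiplies the level by at least $\lambda$. Starting from level at least $1/(4d^2)$, the recursion therefore has depth $O(\log d)$.

Given sets of sides $E_1,\dots,E_R$, call the side of each coordinate that occurs in more of them *major* and the other *minor*, breaking ties in a fixed way. The *reweighting* $w'$ halves the major sides and quadruples the minor ones, which doubles the level.

**Lemma 4.1.** *Suppose that, for each coordinate, at most $R/4$ of the sets $E_r$ contain both of its sides. Let $A$ be a set of sides with $w(A)\le1$, such that $w(A\cap E_r)>1/\lambda$ for at least $63R/64$ indices $r$. Then $w'(A)\le1$.*

### 4.2 Merging two points

We first find a point that is at least as deep in every nest as each of two given points. Inside the box spanned by the two points, a nest advances from one corner only. This motivates the following definitions.

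- A *rising chain* in $[l,u]$ is a sequence $l=x^0\le\dots\le x^T\le u$ such that $f(z)\vee l\ge x^{t+1}$ whenever $t<T$ and $z\in Q\cap[x^t,u]$. Its *support* is $\{i^-:x^T_i>l_i\}$.
- A *falling chain* in $[l,u]$ is a sequence $u=y^0\ge\dots\ge y^T\ge l$ such that $f(z)\wedge u\le y^{t+1}$ whenever $t<T$ and $z\in Q\cap[l,y^t]$. Its support is $\{i^+:y^T_i<u_i\}$.

A chain is *light* if its support has weight at most 1.

Let $w^\uparrow$ be $w$ with the lower sides multiplied by $\lambda$, and let $w^\downarrow$ be $w$ with the upper sides multiplied by $\lambda$. For $p\in[l,u]$, define
$$\begin{aligned}\mathrm{Up}(p)&=(z\vee f(z))\wedge u,&&\text{where }z=\mathrm{Separate}([p,u],w^\uparrow),\\ \mathrm{Down}(p)&=(z\wedge f(z))\vee l,&&\text{where }z=\mathrm{Separate}([l,p],w^\downarrow).\end{aligned}$$

**Algorithm 1: $\mathrm{Separate}([l,u],w)$.** If the level exceeds 1, return the corner. Otherwise:

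1. Set $c^0=m=\lfloor(l+u)/2\rfloor$ and $R=4n$.
2. For $r=1,\dots,R$, apply Up repeatedly, starting from $c^{r-1}$, until a step $p\to p'$ satisfies $p'-p\le p-c^{r-1}$. Set $e^r=p'$ and $c^r=\mathrm{Down}(e^r)$.
3. Put $i^-$ in $E_r$ if $2c^s_i>c^{r-1}_i+e^r_i$ for all $s\ge r$. Put $i^+$ in $E_r$ if $e^s_i<e^r_i$ for all $s>r$.
4. Let $w'$ be the reweighting. Set $c=c^R$ and $v=\mathrm{Separate}([l,u],w')$.
5. If, for some $i$, both $c_i$ and $v_i$ exceed $m_i$ or both are below $m_i$, replace $[l,u]$ by $[c\wedge v,c\vee v]$ and go to step 1. Otherwise return $c$.

**Proposition 4.2.** *Separate returns a point of $[l,u]$ that lies weakly above the end of every light rising chain and weakly below the end of every light falling chain. It makes $O(d^2n^3)$ direct subcalls.*

The idea is that a chain which the pivot never overtakes keeps pushing it permanently, in most of the chain's weight. A coordinate can be pushed permanently in both directions in at most $n$ rounds. So the trajectory reveals where the weight of the chain lies.

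To compute $\mathrm{Merge}(a,b)$, reflect the coordinates in which $a_i>b_i$, so that $a\le b$. Run Separate on $[a,b]$ for the correspondingly reflected map, with all weights equal to $1/d$, and reflect back.

**Corollary 4.3.** *$\mathrm{Merge}(a,b)$ runs in time $(dn)^{O(\log d)}$ and returns a point of $\operatorname{box}\{a,b\}$. This point lies in every box of every $Q$-nest that contains $a$ or $b$.*

### 4.3 Locating a point in every box

A general nest advances from both ends of each coordinate, and progress at one end may wait on progress at the other. With Merge we can explore without ever losing depth. It remains to decide where to explore.

Put $h=128dn$ and $R=4hn$. Given points $c^0,c^1,\dots\in G$, call $c^s_i$ *recent at time $r$* if $\max(0,r-h)\le s\le r$. Let $D^r_i$ be the largest dyadic interval that contains $c^r_i$ but does not contain all recent values of coordinate $i$. If those values are all equal, let $D^r_i=\{c^r_i\}$.

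**Lemma 4.4.** *Fix any sequence $c^0,\dots,c^R$ and any coordinate $i$. Among the times $r=0,\dots,R-1$:*

1. *at most $2nR/h$ are such that no later value $c^s_i$ lies in $D^r_i$;*
2. *at most $hn$ are such that $|D^r_i|>1$ and every later value $c^s_i$ lies in $D^r_i$.*

**Algorithm 2: $\mathrm{Locate}(W,w)$.** If the level exceeds 1, return the corner. Otherwise:

1. Let $c^0$ be the least point of $W$. For $r=0,\dots,R-1$, set
$$W^r=W\cap\prod_iD^r_i,\qquad z^r=\mathrm{Locate}(W^r,\lambda w),\qquad c^{r+1}=\mathrm{Merge}\big(c^r,\Pi_Wf(z^r)\big).$$
2. Let $H^r=\operatorname{box}\{c^{r+1},\dots,c^R\}$, and let $E_r$ be the set of sides of $W^r$ that $H^r$ cuts. Let $w'$ be the reweighting.
3. Return $\mathrm{Merge}(c^R,\mathrm{Locate}(W,w'))$.

Call a box $B$ *light for $(W,w)$* if it meets $W$ and the sides of $W$ that it cuts have total weight at most 1.

**Proposition 4.5.** *$\mathrm{Locate}(W,w)$ returns a point of $W$ that lies in every box of every $Q$-nest that is light for $(W,w)$.*

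*Proof of Theorems 1.3 and 1.4.* Run Locate on $G$ with all weights equal to $1/(2d)$, so that every nonempty box is light. Evaluate $f$ at the output $z$, and let $Q$ be the set of all evaluated points. By Proposition 4.5, Lemma 2.1 applies to $z$.

The recursion has depth $O(\log d)$. Each call makes $O(dn^2)$ subcalls and $O(dn^2)$ calls to Merge, and the weights have $O(\log d)$ bits. So the total time, and hence $|Q|$, is $(dn)^{O(\log d)}$. This proves Theorem 1.4. Theorem 1.3 follows from Proposition 3.1, whose reduction reads only signs. ∎

## 5 Game Theory Applications of RVIs

Consider a game in which player $i\in\{1,\dots,d\}$ chooses $x_i\in[0,1]$ and has a utility $u_i$ that is concave and differentiable in $x_i$. Put $F_i=-\partial u_i/\partial x_i$.

A product set is a *best-response set* if each of its actions is a best response to some, possibly correlated, belief over the others' actions in the set. An action is *rationalizable* if it belongs to such a set.

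**Proposition 5.1.** *Let $[\alpha,\omega]$ be the bounding box of an $\epsilon$-approximate RVI solution $S$. Every action in $[\alpha_i,\omega_i]$ is within $2\epsilon$ of an exact best response of player $i$ to a belief supported on at most two profiles of $S$.*

So in every such game, an approximate best-response set, together with the beliefs that justify it, can be computed in time $(d\log(1/\epsilon))^{O(\log d)}$. The algorithm only asks each player whether a slightly higher action would be better. Finding a Nash equilibrium of such a game is PPAD-hard.

## 6 Problems where RVIs Coincide with VIs

### 6.1 The box condition

A map $f:G\to G$ satisfies the *box condition* if some $G$-nest contains a singleton box $\{z^\star\}$. With interval factors, this is the classical sufficient condition for the convergence of totally asynchronous iteration [18]. For a best-response map, it says that repeatedly deleting extreme actions that are never chosen leaves a single profile.

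**Proposition 6.1.** *Under the box condition, $\{z^\star\}$ is the only box-fixed set. Hence $z^\star$ can be found in time $(dn)^{O(\log d)}$, without knowledge of the nest and whatever its length.*

### 6.2 Contraction in unknown scales

Let $\eta(x)=(\eta_1(x_1),\dots,\eta_d(x_d))$, where each $\eta_i$ is increasing and both $\eta_i$ and its inverse are $\Lambda$-Lipschitz.

**Proposition 6.2.** *Suppose $T:[0,1]^d\to[0,1]^d$, $x^\star\in[0,1]^d$ and $\gamma\in(0,1]$ satisfy*
$$\|\eta(T(x))-\eta(x^\star)\|_\infty\le(1-\gamma)\|\eta(x)-\eta(x^\star)\|_\infty\quad\text{for all }x.$$
*Then every point of an $\epsilon$-approximate RVI solution for $F(x)=x-T(x)$ is within $2\Lambda^2\epsilon/\gamma$ of $x^\star$ in the maximum norm.*

Thus $x^\star$ can be approximated to within $\delta$ in time $(d\log(2\Lambda/(\gamma\delta)))^{O(\log d)}$ with no access to $\eta$. The map $T$ may be discontinuous, and need not be nonexpansive in any norm.

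### 6.3 Monotone maps

**Proposition 6.3.** *A fixed point of a monotone map $f:G\to G$ can be found by computing at most $dn$ box-fixed sets.*

## 7 Conclusions and Future Research

On the cube, nonlinear one-coordinate deviations rule out the polynomial-time guarantee that linear EVIs enjoy. Without a common prior, the resulting problem is solvable in quasi-polynomial time for every operator, and the order of the exponent is optimal.

We have not obtained a matching algorithm for the common-prior problem. Theorem 3.2 leaves room for a quasi-polynomial algorithm for $\Phi_{\rm UNI}$-EVIs, but that would require cancelling the values of $F$, whereas our method uses only their signs. It is also open which hulls between the box and the convex hull remain tractable.

## Appendix A: Omitted Proofs

### A.1 Elimination and the two formulations

*Proof of Lemma 2.1.* Set $B_0=G$ and $B_{t+1}=\operatorname{box}f(Q\cap B_t)$. By induction the boxes decrease, so they form a $Q$-nest. If $B_t$ is nonempty, then $z\in B_t$, and so $f(z)\in B_{t+1}$. Hence every $B_t$ contains $z$.

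The sets $Q\cap B_t$ stabilize within $|Q|$ steps at a set $S\ni z$ with $S\subseteq\operatorname{box}f(S)$. For each side, keep one point of $S$ whose image attains that side of $\operatorname{box}f(S)$. The resulting set $S'$ has at most $2d$ points, and $S'\subseteq\operatorname{box}f(S)=\operatorname{box}f(S')$. ∎

*Proof of Lemma 2.2.* Let $S$ be $(\epsilon/2)$-outward, and let $\varphi$ act on coordinate $i$. The function $\Delta(s)=\varphi(s)-s$ is nonincreasing and 2-Lipschitz. Suppose $\Delta(x_i)<-\epsilon$ for some $x\in S$; the case of an upward move is symmetric.

Then $\Delta(\omega_i)<-\epsilon$, so $\omega_i>\epsilon$. Hence some $x'\in S$ has $x'_i\ge\omega_i-\epsilon/2$ and $F_i(x')\le0$. It satisfies $\Delta(x'_i)<0$ and $F_i(x')\Delta(x'_i)\ge0$, as required.

Conversely, let $S$ be an RVI solution with $\omega_i>2\epsilon$. Definition 1.2, applied to $\varphi(s)=\min(s,\omega_i-2\epsilon)$, gives $x\in S$ with $x_i>\omega_i-2\epsilon$ and $F_i(x)\le0$. The lower side is symmetric. ∎

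*Proof of Proposition 3.1.* Given $F$, define $f_i(z)=\min(z_i+1,N)$ if $F_i(z/N)<0$, and $f_i(z)=\max(z_i-1,0)$ otherwise. Let $S$ be box-fixed, with bounding box $[a,b]$.

Some $z\in S$ has $f_i(z)\ge b_i$. If $b_i>0$, this forces $F_i(z/N)<0$ and $z_i\ge b_i-1$. Likewise, if $a_i<N$, some $z\in S$ has $F_i(z/N)\ge0$ and $z_i\le a_i+1$. So $S/N$ is $(1/N)$-outward, and Lemma 2.2 applies.

Conversely, given $f$, put $F(x)=x-f(\operatorname{rd}(Nx))/N$, where $\operatorname{rd}$ rounds to the nearest grid point, with ties rounded up. Let $S$ be an RVI solution for $\epsilon=1/(5N)$. Since $S$ is $2\epsilon$-outward, for each $i$ some $x\in S$ has
$$f_i(\operatorname{rd}(Nx))\ge N\omega_i-\tfrac25 .$$
The left side is an integer, so it is at least $\operatorname{rd}(N\omega_i)$. The lower side is symmetric. Hence $\operatorname{rd}(NS)$ is box-fixed. ∎

### A.2 Reweighting

*Proof of Lemma 4.1.* A minor side occurs in at most $(R+R/4)/2=5R/8$ of the sets. Let $A_0$ be the set of minor sides in $A$. Then
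$$\frac{61}{64}R<\frac{63}{64}\cdot\frac{31}{32}R\le\sum_rw(A\cap E_r)\le R\,w(A)-\frac38R\,w(A_0).$$
Since $w(A)\le1$, this gives $w(A_0)<1/8$. Therefore $w'(A)\le\frac12w(A)+4w(A_0)\le1$. ∎

### A.3 Separating and merging

*Proof of Proposition 4.2.* We induct on the recursion depth. Suppose first that the level exceeds 1. If $w(i^-)>1$, no light rising chain moves coordinate $i$. Otherwise $w(i^+)>1$, and no light falling chain moves it. In both cases the corner is correct.

Now let the level be at most 1. The following facts about a rising chain $(x^t)$ in $[l,u]$ are immediate from the definition. Their mirror images hold for falling chains.

- **(F1)** For $l'\in[l,u]$, the points $x^t\vee l'$ form a rising chain in $[l',u]$, with support $\{i^-:x_i^T>l'_i\}$.
- **(F2)** If $x^t\le u'\le u$, then $x^0,\dots,x^t$ is a rising chain in $[l,u']$.
- **(F3)** If $z\in Q\cap[x^t,u]$, then $f(z)\vee l\ge x^t$.

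Say that $p$ *covers* a state $x^t$ of a rising chain if $x^t\le p$, and a state $y^t$ of a falling chain if $y^t\ge p$.

**Claim A.1.** *Let $p'=\mathrm{Up}(p)$. Then $p\le p'\le u$, and:*

- *(a) Every state of a light chain, rising or falling, that is covered by $p$ is covered by $p'$.*
- *(b) If $p$ covers a nonfinal state $x^t$ of a rising chain, then $p'$ covers $x^{t+1}$.*
- *(c) For every rising chain, $p'$ covers either its end or a state $x^t$ with $w\{i^-:x^t_i>p_i\}>1/\lambda$.*

*The mirror statements hold for Down.*

*Proof.* Let $z\in[p,u]$ be the output of the subcall. Since $f$ is evaluated at $z$, we have $z\in Q$.

For rising chains, (a) follows from $p'\ge p$. Now let $y^t\ge p$ be a state of a light falling chain. By (F2), its prefix is a falling chain in $[p,u]$. That prefix is light for $w^\uparrow$, which leaves the upper sides unchanged. By induction $z\le y^t$, and by (F3) $f(z)\wedge u\le y^t$. Hence $p'\le y^t$.

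Whenever $z\ge x^t$ with $t<T$, the definition of a rising chain gives $p'\ge(l\vee f(z))\wedge u\ge x^{t+1}$. Since $z\ge p$, this proves (b).

For (c), let $t$ be the last index with $w\{i^-:x^t_i>p_i\}\le1/\lambda$; the index $0$ qualifies. By (F1), the points $x^0\vee p,\dots,x^t\vee p$ form a rising chain in $[p,u]$ that is light for $w^\uparrow$. So $z\ge x^t$. If $t=T$, the end is covered. Otherwise $p'$ covers $x^{t+1}$, which has the required weight. ∎

*Number of subcalls.* Consider an Up step that fails the stopping test in round $r$. For some $i$, it at least doubles the quantity $1+p_i-c^{r-1}_i$, which always lies in $[1,2^n]$. So a round has at most $dn+1$ Up steps.

Each return to step 1 at least halves the number of grid values in some coordinate of the box. So there are at most $dn$ returns. In total there are $O(d^2n^3)$ subcalls.

*Few rounds contain both sides.* Fix $i$, and let $\Delta_r=e^r_i-c^{r-1}_i$. If $i^-\in E_r$, then $2e^r_i\ge2c^r_i>c^{r-1}_i+e^r_i$, so $\Delta_r\ge1$.

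Suppose $E_r$ contains both sides of $i$, and let $s>r$. Then $c^{s-1}_i>(c^{r-1}_i+e^r_i)/2$ and $e^s_i<e^r_i$, so $\Delta_s<\Delta_r/2$. Since $\Delta_r<2^n$, at most $n=R/4$ rounds contain both sides of $i$.

*Unfinished chains are light for $w'$.* Call a light chain *finished* if $c$ covers its end. By (a), the end of an unfinished chain is covered by no pivot during step 2.

Take an unfinished light rising chain with support $A$. Let $p\to e^r$ be the last Up step of round $r$. The stopping test gives $2p\ge c^{r-1}+e^r$. By (c), $e^r$ covers a state $x^t$ such that the sides $i^-$ with $x^t_i>p_i$ weigh more than $1/\lambda$. These sides belong to $A$. By (a), every $c^s$ with $s\ge r$ covers $x^t$, so they also belong to $E_r$.

Take an unfinished light falling chain with support $A$. By the mirror of (c), $c^r$ covers a state $y^t$ such that the sides $i^+$ with $y^t_i<e^r_i$ weigh more than $1/\lambda$. These sides belong to $A$. By (a), every $e^s$ with $s>r$ covers $y^t$, so they also belong to $E_r$.

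In both cases $w(A\cap E_r)>1/\lambda$ for every $r$. By Lemma 4.1 the chain is light for $w'$, so by induction $v$ covers its end.

*Step 5 is correct.* We have shown that the end of every light chain is covered by $c$ or by $v$. So light rising chains end weakly below $c\vee v$, and light falling chains end weakly above $c\wedge v$. By (F1) and (F2), each of them restricts to a light chain in $[c\wedge v,c\vee v]$. A correct output for that box is therefore correct for $[l,u]$.

It remains to show that every light chain is finished when the algorithm returns $c$. Suppose a light rising chain is unfinished. Then $m$ does not cover its end. Let $x^t$ be its last state covered by $m$, and choose $i$ with $x^{t+1}_i>m_i$. By (b), the first Up step covers $x^{t+1}$, so $c_i>m_i$ by (a). Also $v_i>m_i$, because $v$ covers the end of the chain. So step 5 does not return.

For an unfinished light falling chain, its last state covered by $m$ is still covered by $e^1$, by (a). The first Down step then covers the next state, and the same argument gives a coordinate with $c_i,v_i<m_i$. ∎

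*Proof of Corollary 4.3.* The time bound follows from Proposition 4.2, since the initial level is $1/d^2$. Reflections preserve nests, so assume $a\le b$.

Suppose $b\in B_t$. For $s\le t$ we have $B_s\cap[a,b]=[x^s,b]$, where $x^s=a\vee\min B_s$. In particular $x^0=a$. If $s<t$ and $z\in Q\cap[x^s,b]$, then $f(z)\in B_{s+1}$, so $f(z)\vee a\ge x^{s+1}$. Thus $x^0,\dots,x^t$ is a rising chain in $[a,b]$.

Its support has at most $d$ sides, so it is light. The output therefore lies in $[x^t,b]\subseteq B_t$. If $a\in B_t$, use the corresponding falling chain. ∎

### A.4 Locating

*Proof of Lemma 4.4.* We drop the index $i$.

(1) At a time $r$ counted here, $c^r$ is the last value of the sequence in $D^r$. So distinct such times have distinct intervals $D^r$.

Split the times into $R/h$ blocks of length $h$, and consider a block starting at $r_0$. The value $c^{r_0}$ is recent throughout the block. If the recent values are not all equal, the parent of $D^r$ contains all of them, and hence contains $c^{r_0}$. If they are all equal, then $D^r=\{c^{r_0}\}$. In both cases $D^r$ is a half of one of the $n$ nonsingleton dyadic intervals containing $c^{r_0}$. So each block contributes at most $2n$ times.

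(2) Let $r$ be a time counted here, and let $s\ge r+h$. All values recent at time $s$ lie in $D^r$, so $D^s\subsetneq D^r$. Any set of counted times at mutual distance at least $h$ therefore has strictly decreasing dyadic lengths, and so has at most $n$ elements. A greedy choice shows that at most $hn$ times are counted. ∎

*Proof of Proposition 4.5.* We induct on the recursion depth. Fix a nest and a box $B_t$ that is light for $(W,w)$, and let $A$ be the set of sides of $W$ that it cuts.

If the level exceeds 1, each coordinate of the corner sits on a side of weight above 1, which $B_t$ does not cut. Since $B_t$ also meets $W$, it contains the corner.

Otherwise, Corollary 4.3 shows that all pivots $c^r$ lie in $W$, and that a box of the nest containing one pivot contains all later ones. If $c^R\in B_t$, the final Merge is correct. So assume that no pivot lies in $B_t$. We verify the hypotheses of Lemma 4.1.

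If $E_r$ contains both sides of $i$, then every later value of coordinate $i$ lies strictly inside $D^r_i$. By Lemma 4.4(2), this happens in at most $hn=R/4$ rounds.

Call round $r$ *good* if $H^r$ meets $W^r$. If it is not good, then in some coordinate $i$ no later value lies in $D^r_i$. By Lemma 4.4(1), at most $2dnR/h=R/64$ rounds are not good.

Let $r$ be good, and let $s$ be the largest index with $c^{r+1}\in B_s$. Then $s<t$ and $H^r\subseteq B_s$, so $B_s$ meets $W^r$.

Suppose $B_s$ were light for $(W^r,\lambda w)$. By induction $z^r\in B_s$, and so $f(z^r)\in B_{s+1}$. The box $B_{s+1}$ contains $B_t$ and therefore meets $W$. Hence clipping to $W$ keeps $f(z^r)$ inside $B_{s+1}$. Corollary 4.3 then gives $c^{r+1}\in B_{s+1}$, contradicting the choice of $s$.

So the sides of $W^r$ cut by $B_s$ have $w$-weight more than $1/\lambda$. They belong to $E_r$, because $H^r\subseteq B_s$. They belong to $A$, because $B_t\subseteq B_s$ and $W^r\subseteq W$. Thus $w(A\cap E_r)>1/\lambda$ in every good round.

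By Lemma 4.1, $B_t$ is light for $(W,w')$. By induction it contains $\mathrm{Locate}(W,w')$, and by Corollary 4.3 it contains the output. ∎

### A.5 Applications

*Proof of Proposition 5.1.* By Lemma 2.2 and concavity, there are $x^+,x^-\in S$ with the following properties. Player $i$'s largest best response $b^+$ to $x^+_{-i}$ is at least $\omega_i-2\epsilon$. The smallest best response $b^-$ to $x^-_{-i}$ is at most $\alpha_i+2\epsilon$.

Let $s\in[\alpha_i,\omega_i]$. If $s\ge b^+$ or $s\le b^-$, then $s$ is within $2\epsilon$ of that best response. Otherwise concavity gives $F_i(s,x^+_{-i})\le0\le F_i(s,x^-_{-i})$. Some mixture of the two profiles then has expected derivative zero at $s$, so $s$ is a best response to it. ∎

*Proof of Proposition 6.1.* Let $S$ be box-fixed and $(B_t)$ a $G$-nest. If $S\subseteq B_t$, then $S\subseteq\operatorname{box}f(S)\subseteq B_{t+1}$. So $S$ lies in every box of the nest, and $S=\{z^\star\}$. Now apply Theorem 1.4. ∎

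*Proof of Proposition 6.2.* Let $\rho=\max_{x\in S}\|\eta(x)-\eta(x^\star)\|_\infty$. By symmetry, assume that $\rho=\eta_i(\omega_i)-\eta_i(x_i^\star)$. By Lemma 2.2, some $x\in S$ has $T_i(x)\ge\omega_i-2\epsilon$. Therefore
$$\rho-2\Lambda\epsilon\le\eta_i(T_i(x))-\eta_i(x^\star_i)\le(1-\gamma)\rho .$$
So $\rho\le2\Lambda\epsilon/\gamma$. The claim follows because each $\eta_i^{-1}$ is $\Lambda$-Lipschitz. ∎

*Proof of Proposition 6.3.* Maintain a box $[l,u]$ that $f$ maps into itself, starting with $G$. Compute a box-fixed set $S$ of $f\circ\Pi_{[l,u]}$. It lies in $[l,u]$; let $[a,b]$ be its bounding box.

Monotonicity gives $f(a)\le\bigwedge f(S)\le a$ and $f(b)\ge\bigvee f(S)\ge b$. So $f$ maps each of $[l,a]$ and $[b,u]$ into itself.

Pick $i$ with $l_i<u_i$. Since $a_i\le b_i$, one of these two boxes has at most half as many values in coordinate $i$, rounded up. Continue with that box. After at most $dn$ steps the box is a single point, which is fixed. ∎

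*Proof of Proposition 3.3.* By Propositions 3.1 and 6.3, an RVI algorithm using $K$ evaluations at $\epsilon=1/(5N)$ finds a Tarski fixed point on $G$ with $dnK$ queries. Zólomy's theorem now gives the bound. ∎

### A.6 Proof of Theorem 3.2

Put
$$M=200\,d\,q^{k+2}(3q^2)^q,\qquad\rho_j=M^{-j-1},\qquad\epsilon=\rho_k/(2d^3).$$
Let $[s]_j$ be the multiple of $\rho_j$ nearest to $s$, with ties rounded up.

**The instance.** Identify the coordinates with the leaves of a complete binary tree of depth $k$. For a node $v$, the coordinate $x_v$ and the unit vector $\mathbf e_v$ refer to the leftmost leaf below $v$.

Let $v$ be an internal node of depth $j$, with children $v0$ and $v1$. For each $a\in\rho_j\mathbb Z$, draw $\theta_{v,a}$ independently and uniformly from $[0,\rho_j/2]$. Let $g_v:\mathbb R\to\mathbb R$ be the piecewise linear interpolation of the values $g_v(a)=a+\theta_{v,a}$. Its slopes lie in $[1/2,3/2]$. Define
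$$r_v(x)=[x_{v1}]_{j+1}-g_v([x_{v0}]_{j+1}),$$
and call $v$ *balanced* at $x$ if $|r_v(x)|\le3\rho_{j+1}$. If $v$ is unbalanced, then $x_{v1}-g_v(x_{v0})$ has the sign of $r_v(x)$ and absolute value at least $\rho_{j+1}$.

The operator is defined by the first rule that applies.

1. If some coordinate lies outside $[1/4,3/4]$, let $i$ be the first one. Set $F(x)=-\mathbf e_i$ if $x_i<1/4$, and $F(x)=\mathbf e_i$ otherwise.
2. If some internal node is unbalanced, let $v$ be the first one in post-order. Set $F(x)=\operatorname{sgn}(r_v(x))(\mathbf e_{v1}-\mathbf e_{v0})$.
3. Otherwise set $F(x)=0$.

**Every solution contains a zero of $F$.** Define $t_{\rm root}=\mathrm{id}$, $t_{v0}=t_v$ and $t_{v1}=t_v\circ g_v^{-1}$. Each $t_v$ has slopes in $[1/d,d]$ and satisfies $|t_v(s)-s|\le1/8$. For each leaf $i$, put $\psi_i=t_i-1/2$.

Under rule 1, $\sum_iF_i(x)\psi_i(x_i)\ge1/8$. Under rule 2, the same sum equals
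$$\operatorname{sgn}(r_v(x))\big(t_{v1}(x_{v1})-t_{v1}(g_v(x_{v0}))\big)\ge\rho_k/d .$$

The function $\varphi_i(s)=s-\psi_i(s)/d$ is nondecreasing, 1-Lipschitz, and maps $[0,1]$ into itself. If $F$ has no zero in the support of $\mu$, the EVI expressions of these $d$ deviations sum to at most $-\rho_k/d^2$. One of them is then below $-\epsilon$.

**Counting.** Treat the support points of the output as additional queries. Suppose there are always at most $K$ queries in total, where $K<(q/10)^k$.

A query in $[1/4,3/4]^d$ *reaches* an internal node $v$ if all earlier internal nodes in post-order are balanced. It *passes* $v$ if in addition $v$ is balanced. By convention, every query passes every leaf. For a node $v$ of depth $j$, let $C_v$ be the set of values $[x_v]_j$ over the queries that pass $v$. A query that reaches $v$ passes both of its children. A successful run has $C_{\rm root}\ne\emptyset$.

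Fix an internal node $v$ of depth $j$ and a point $a\in\rho_j\mathbb Z$. For a query $x$, write $s_0=[x_{v0}]_{j+1}$ and $s_1=[x_{v1}]_{j+1}$. Call the query *relevant* to $(v,a)$ if it reaches $v$, $|s_0-a|<\rho_j$, and $|s_1-a|\le2\rho_j$.

Call $(v,a)$ *cheap* if $a\in C_v$ but the relevant queries use fewer than $q$ distinct values in total, counting values of $s_0$ and of $s_1$ separately.

Suppose no pair is cheap. Then each $a\in C_v$ has at least $q$ elements of the disjoint union of $C_{v0}$ and $C_{v1}$ within distance $2\rho_j$. Each element is that close to at most five multiples of $\rho_j$, so
$$|C_{v0}|+|C_{v1}|\ge\tfrac q5|C_v| .$$
In a successful run, summing down the tree gives $dK\ge(q/5)^k$. This contradicts $K<(q/10)^k$. It therefore suffices to show that a cheap pair exists with probability less than $1/2$.

**Cheap pairs are unlikely.** Fix $(v,a)$, the algorithm's coins, and all randomness except $\theta=\theta_{v,a}$. Whether a given query is relevant does not depend on $\theta$, and neither does the answer to an irrelevant query. In particular, whether the run contains any relevant query does not depend on $\theta$.

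The answer to a relevant query depends on $\theta$ only through its *outcome*: whether $r_v$ is below, inside, or above the balanced range. For a fixed pair $(s_0,s_1)$, the outcome is monotone in $\theta$ and so has at most two thresholds.

Let $U$ record the values of $s_0$ and $s_1$ used by the relevant queries so far. While $U$ has fewer than $q$ values, it spans at most $q^2$ pairs, and their joint outcome has at most $2q^2+1$ possibilities. The record $U$ and this joint outcome determine the run up to and including the next change of $U$. So, as $\theta$ varies, at most $(3q^2)^q$ nonempty records with fewer than $q$ values can occur. Together they span at most $q^2(3q^2)^q$ pairs.

If $(v,a)$ is cheap, some query passes $v$ with $[x_v]_j=a$. That query is relevant, so its pair is among those just counted. It also has $|s_0-a|\le3\rho_j/4$, so $\theta$ enters $g_v(s_0)$ with coefficient at least $1/4$. A fixed pair of this kind is balanced for an interval of $\theta$ of length at most $24\rho_{j+1}$, which has probability at most $48/M$.

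Hence, given that $(v,a)$ has a relevant query, it is cheap with probability at most $48q^2(3q^2)^q/M$. Each query is relevant to at most $2d$ pairs $(v,a)$. Since $K\le q^k$, the expected number of cheap pairs is at most
$$2dK\cdot\frac{48q^2(3q^2)^q}{M}\le\frac{96}{200}<\frac12 .$$
This completes the proof. ∎
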